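# On the cohomology of Lie algebras of vector fields without continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide whether the continuity assumption in Gelfand–Fuks theory can be dropped. Let $\mathfrak g$ be the Lie algebra of formal vector fields in $n$ variables, of holomorphic vector fields on an open subset of $\mathbb C^n$, or of smooth vector fields on a compact $n$-manifold. We show that the cohomology of $\mathfrak g$ with arbitrary cochains vanishes in degrees $1,\dots,n$, but has dimension $2^{\mathfrak c}$ in degree $n+2$, where $\mathfrak c$ is the cardinality of the continuum. In particular, the finiteness theorems of Gelfand and Fuks are false for arbitrary cochains, and for $n\ge2$ so is their vanishing theorem for formal vector fields.

*Keywords:* Lie algebra of vector fields, Gelfand–Fuks cohomology, automatic continuity, Kähler differentials

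---

The cohomology of Lie algebras of vector fields is usually computed with continuous cochains, and the resulting spaces are small. For the Lie algebra $W_n$ of formal vector fields, Gelfand and Fuks proved that $H^\bullet_c(W_n)$ is finite-dimensional and that
$$H^p_c(W_n)=0\quad\text{for}\quad 1\le p\le 2n$$
([GF70a]). For the Lie algebra $\mathcal V(M)$ of smooth vector fields on a compact $n$-manifold, each space $H^p_c(\mathcal V(M))$ is finite-dimensional ([GF69]). It was later identified with the cohomology of a space of sections ([Hae76], [BS77]), and it vanishes for $1\le p\le n$.

These Lie algebras also have a cohomology $H^\bullet(\mathfrak g)$ defined by all multilinear cochains. It is natural to ask whether continuity is automatic, that is, whether the comparison map
$$H^p_c(\mathfrak g)\to H^p(\mathfrak g)$$
is an isomorphism. Two kinds of results point in this direction. In degrees at most two the theory can be developed without topology: Skryabin determined the derivations and the universal central extensions of Lie algebras of derivations of commutative rings ([Sk04]). In all degrees, Hennion and Kapranov showed that the algebraic vector fields on a smooth complex affine variety have finite-dimensional cohomology, again given by a space of sections ([HK23]). For formal, holomorphic or smooth vector fields we know of no answer in degrees above two.

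In this paper we show that the answer is negative. For each of these Lie algebras we obtain
$$\dim H_{n+2}(\mathfrak g)=\mathfrak c\quad\text{and}\quad \dim H^{n+2}(\mathfrak g)=2^{\mathfrak c}$$
(Theorem III.1). Since $n+2\le 2n$ for $n\ge 2$, the new classes on $W_n$ occur in degrees where the continuous cohomology vanishes. On the positive side we prove that
$$H^p(\mathfrak g)=0\quad\text{for}\quad 1\le p\le n$$
without any continuity assumption, where in the smooth case the vector fields are required to have compact support (Theorems IV.3 and IV.4). This is the Lie algebra counterpart of the vanishing range conjectured for discrete diffeomorphism groups in [Th74], although it has no direct consequence for these groups.

The failure of automatic continuity therefore begins in degree $n+1$ or $n+2$. For $W_1$ we show that it begins in degree $3=n+2$ (Proposition IV.5). For $n\ge 2$ we have not been able to decide what happens in degree $n+1$.

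The cocycle we use is
$$(X_1,\dots,X_{n+2})\mapsto d\operatorname{div}X_1\wedge\dots\wedge d\operatorname{div}X_{n+2}.$$
Such powers of $d\operatorname{div}$ are classical ([GF70b], [Bo77]; see [BN08] for explicit formulas for the whole family of cocycles to which they belong). With ordinary differential forms the expression above is zero, because its degree exceeds $n$. We read it in the algebra of Kähler differentials of the field of fractions of the formal power series. That Kähler differentials govern abstract central extensions of current algebras is due to Kassel ([Ka84]). Our splitting of $d$ into a horizontal and a vertical part, and the use of formal adjoints to compute modulo total derivatives, come from the formal calculus of variations (cf. [Ol93]).

In Section I we construct the cocycle, and in Section II we write down explicit cycles, depending on two arbitrary functions, on which it can be evaluated. Section III contains the main theorem, and Section IV the results in low degrees.

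### Notation and conventions

The ground field $\Bbbk$ is $\mathbb R$ or $\mathbb C$, and $n\ge1$. Tensor products and exterior powers are algebraic, and they are taken over $\Bbbk$ unless another ring is indicated. We write $H_\bullet(\mathfrak g)$ for the homology of the Chevalley–Eilenberg complex $\Lambda^\bullet\mathfrak g$, so that $H^p(\mathfrak g)=\operatorname{Hom}(H_p(\mathfrak g),\Bbbk)$. The subscript in $H^p_c$ refers to continuous cochains.

We put $F_n:=\Bbbk[[x_1,\dots,x_n]]$ and write $K$ for its field of fractions. By an *algebra of functions* we mean one of the following:

- $F_n$ or $K$;
- the holomorphic functions on an open subset of $\mathbb C^n$;
- the compactly supported smooth functions on an open subset of $\mathbb R^n$.

Each such algebra $A$ is a module over the Weyl algebra generated by the $x_i$ and $\partial_i=\partial/\partial x_i$. We write
$$W(A):=\bigoplus_{i=1}^n A\,\partial_i$$
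for the corresponding Lie algebra of vector fields, so that $W_n=W(F_n)$.

Manifolds are non-empty, second countable and without boundary. The compactly supported vector fields on $M$ form the Lie algebra $\mathcal V_c(M)$.

A family $(w_j)$ in $K$ is called *differentially independent* if the partial derivatives $\partial^\alpha w_j$, for all $j$ and all $\alpha\in\mathbb N_0^n$, are algebraically independent over $\Bbbk(x)=\Bbbk(x_1,\dots,x_n)$.

## I. A cocycle with values in Kähler differentials

Let $\Omega^\bullet:=\Lambda_K^\bullet\,\Omega^1_{K/\Bbbk}$ be the algebra of Kähler differential forms of $K$. The Lie algebra $W(K)$ acts on it by Lie derivatives: $\mathcal L_X$ is the derivation of degree zero which extends $X$ and commutes with $d$.

For $a\in K$ we define the *vertical differential*
$$d_va:=da-\sum_{i=1}^n(\partial_ia)\,dx_i ,$$
and we let $D\subseteq\Omega^1$ be the $K$-span of these elements. The map $d_v$ is a derivation which vanishes on $\Bbbk(x)$. Contraction with $\partial_i$ vanishes on $D$ and sends $dx_j$ to $\delta_{ij}$. Hence
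$$\Omega^1=\bigoplus_{i=1}^nK\,dx_i\oplus D,\qquad D\cong\Omega^1_{K/\Bbbk(x)} .$$
Let $\Omega^{a,b}$ be the space of forms of degree $a$ in the $dx_i$ and of degree $b$ in $D$. We put $\mu:=dx_1\wedge\dots\wedge dx_n$.

**Lemma I.1.** *The operators $\partial_j:=\mathcal L_{\partial_j}$ preserve $D$ and satisfy $\partial_jd_va=d_v\partial_ja$. For $X=\sum_jf_j\partial_j\in W(K)$ and $\beta\in\Lambda^\bullet_KD$ we have*
$$\mathcal L_X\beta=\sum_jf_j\,\partial_j\beta .$$

**Proof.** Subtracting the two identities
$$\mathcal L_X(da)=\sum_j(\partial_ja)\,df_j+\sum_jf_j\,d\partial_ja,$$
$$\mathcal L_X\Big(\sum_i(\partial_ia)\,dx_i\Big)=\sum_i(\partial_ia)\,df_i+\sum_{i,j}f_j(\partial_j\partial_ia)\,dx_i$$
gives $\mathcal L_Xd_va=\sum_jf_j\,d_v\partial_ja$. This proves the first assertion. Both sides of the formula for $\mathcal L_X\beta$ are derivations of $\Lambda_K^\bullet D$, and they agree on $K$ and on the generators $d_va$. ∎

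**Definition I.2.** We consider the $\Bbbk$-vector space
$$E:=\Lambda^2_KD\Big/\sum_{j=1}^n\partial_j(\Lambda^2_KD).$$
If $\omega\in\Omega^{n+2}$ has the component $\mu\wedge\beta$ in $\Omega^{n,2}$, we put $\tau(\omega):=[\beta]\in E$. With $\operatorname{div}(\sum_j f_j\partial_j):=\sum_j\partial_jf_j$, we define
$$\Theta(X_1,\dots,X_{n+2}):=\tau\big(d\operatorname{div}X_1\wedge\dots\wedge d\operatorname{div}X_{n+2}\big).$$

**Proposition I.3.** *$\Theta$ is a cocycle of $W(K)$ with values in the trivial module $E$.*

**Proof.** The identity $\operatorname{div}[X,Y]=X\operatorname{div}Y-Y\operatorname{div}X$ shows that $X\mapsto d\operatorname{div}X$ is a $1$-cocycle with values in $\Omega^1$. Its exterior powers are therefore cocycles with values in $\Omega^\bullet$. It remains to show that $\tau\circ\mathcal L_X=0$ for each $X=\sum_j f_j\partial_j$.

By Lemma I.1 and the formula $\mathcal L_Xdx_i=\sum_j(\partial_jf_i)\,dx_j+d_vf_i$, the operator $\mathcal L_X$ maps $\Omega^{a,b}$ into $\Omega^{a,b}\oplus\Omega^{a-1,b+1}$. Hence only the $(n,2)$-component $\mu\wedge\beta$ of $\omega$ contributes to $\tau(\mathcal L_X\omega)$. The $(n,2)$-component of $\mathcal L_X(\mu\wedge\beta)$ is
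$$\mu\wedge\Big((\operatorname{div}X)\beta+\sum_jf_j\partial_j\beta\Big)=\mu\wedge\sum_j\partial_j(f_j\beta),$$
and $\tau$ annihilates it. ∎

The field $K$ contains solutions of many differential equations, and these could a priori turn a given element of $\Lambda^2_KD$ into a sum of total derivatives. The next proposition excludes this for the elements that we need.

**Proposition I.4.** *If $u_1,v_1,\dots,u_m,v_m\in K$ are differentially independent, then the classes $[d_vu_s\wedge d_vv_s]\in E$, $s=1,\dots,m$, are linearly independent over $\Bbbk$.*

**Proof.** Let $R:=K[\partial_1,\dots,\partial_n]$ be the ring of differential operators with coefficients in $K$. It is a left and right Noetherian domain. Hence it has a skew field of fractions $Q$, which is flat over $R$, and finitely many elements of $Q$ have a common right denominator (cf. [GW04]). We write $P\mapsto P^*$ for the formal adjoint, the anti-automorphism of $R$ with $a^*=a$ for $a\in K$ and $\partial_j^*=-\partial_j$.

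By Lemma I.1, $D$ is a left $R$-module. In characteristic zero, elements which are algebraically independent over $\Bbbk(x)$ have $K$-linearly independent differentials in $\Omega^1_{K/\Bbbk(x)}$ ([Ei95, Ch. 16]). Since $\partial^\alpha d_vw=d_v\partial^\alpha w$, the $2m$ elements $d_vu_s,d_vv_s$ are linearly independent over $R$.

Suppose that
$$\sum_s\lambda_s\,d_vu_s\wedge d_vv_s=\sum_j\partial_j\beta_j\tag{1.1}$$
with $\lambda_s\in\Bbbk$ and $\beta_j\in\Lambda_K^2D$. By symmetry, it is enough to show that $\lambda_1=0$. Choose a finitely generated $R$-submodule $D_0\subseteq D$ which contains all $d_vu_s,d_vv_s$ and satisfies $\beta_j\in\Lambda^2_KD_0$ for each $j$. Then (1.1) holds in $\Lambda^2_KD_0$.

By flatness, the elements $d_vu_s,d_vv_s$ remain independent in the $Q$-vector space $Q\otimes_RD_0$. Choose $Q$-linear functionals on this space which take the value $1$ on $d_vu_1$, respectively $d_vv_1$, and vanish on the other $2m-1$ elements. We multiply them on the right by a common denominator $P\neq0$ of their values on a finite generating set of $D_0$. This yields $R$-linear maps $\varphi,\psi\colon D_0\to R$ with
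$$\varphi(d_vu_1)=\psi(d_vv_1)=P,$$
each of which vanishes on the remaining $2m-1$ elements.

The expression $b(\alpha,\beta):=\varphi(\alpha)^*\psi(\beta)$ is $\Bbbk$-bilinear and satisfies
$$b(a\alpha,\beta)=b(\alpha,a\beta)\quad(a\in K),\qquad b(\partial_j\alpha,\beta)+b(\alpha,\partial_j\beta)=0 .$$
Therefore $\alpha\wedge\beta\mapsto b(\alpha,\beta)-b(\beta,\alpha)$ is a well-defined $\Bbbk$-linear map $\Lambda^2_KD_0\to R$ which annihilates the right hand side of (1.1). On the left hand side it takes the value $\lambda_1P^*P$. As $R$ is a domain, $\lambda_1=0$. ∎

## II. Cycles of degree $n+2$

Let $A$ be an algebra of functions. On $A\otimes A$ we write $y_i$ and $z_i$ for multiplication by $x_i$ in the first and in the second factor, and $\partial_{y_i},\partial_{z_i}$ for the corresponding derivatives. We define
$$\pi\colon A\otimes A\to\Lambda^2W(A),\qquad f\otimes g\mapsto f\partial_1\wedge g\partial_1 .$$
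For a polynomial $a$ in one variable we have
$$[a(x_i)\partial_i,f\partial_1]=\big(a(x_i)\partial_if-\delta_{i1}a'(x_i)f\big)\partial_1 .$$
Hence $\pi$ intertwines the adjoint action of $a(x_i)\partial_i$ on $\Lambda^2W(A)$ with the operator
$$L_{i,a}:=a(y_i)\partial_{y_i}+a(z_i)\partial_{z_i}-\delta_{i1}\big(a'(y_i)+a'(z_i)\big).$$

We shall let the coefficients of $a$ depend on the two points $y$ and $z$.

**Lemma II.1.** *For a polynomial $q=\sum_mq_m(y_i,z_i)\,t^m$, put $R_{i,q}F:=\sum_mL_{i,t^m}(q_mF)$. Then*
$$R_{i,q}=q|_{t=y_i}\,\partial_{y_i}+q|_{t=z_i}\,\partial_{z_i}+\Big(\frac{\partial q}{\partial y_i}-\delta_{i1}\frac{\partial q}{\partial t}\Big)\Big|_{t=y_i}+\Big(\frac{\partial q}{\partial z_i}-\delta_{i1}\frac{\partial q}{\partial t}\Big)\Big|_{t=z_i}.$$
*In particular, $R_{i,q}=0$ for $q=(t-y_i)(t-z_i)$.*

**Proof.** The formula is the Leibniz rule. For $q=(t-y_i)(t-z_i)$ the first two terms vanish. The last two are $-(1+\delta_{i1})(y_i-z_i)$ and $-(1+\delta_{i1})(z_i-y_i)$, which cancel. ∎

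**Definition II.2.** Let $\mathfrak g$ be a Lie algebra containing $W(A)$. Suppose that we are given elements $X_{i,m}\in\mathfrak g$, for $1\le i\le n$ and $m=0,1,2$, such that

(C1) $[X_{i,m},X_{j,l}]=0$ for $i\ne j$;

(C2) $[X_{i,m},Y]=[x_i^m\partial_i,Y]$ for all $Y\in W(A)$.

We write $q_{i,0}:=y_iz_i$, $q_{i,1}:=-(y_i+z_i)$ and $q_{i,2}:=1$ for the coefficients of $(t-y_i)(t-z_i)$. For $u,v\in A$ we define $Z(u,v)\in\Lambda^{n+2}\mathfrak g$ by
$$Z(u,v):=\sum_{m\in\{0,1,2\}^n}X_{1,m_1}\wedge\dots\wedge X_{n,m_n}\wedge\pi\big(q_{1,m_1}\cdots q_{n,m_n}\,(y_1-z_1)^2\,(u\otimes v)\big).$$

**Example II.3.** (a) If $A$ contains the polynomials, we take $\mathfrak g=W(A)$ and $X_{i,m}=x_i^m\partial_i$.

(b) Let $A=C_c^\infty((-1,1)^n)$ and $\mathfrak g=\mathcal V_c(\mathbb R^n)$. Choose $\chi,\rho\in C_c^\infty(\mathbb R)$ such that $\chi=1$ near $[-1,1]$ and $\rho=1$ near the support of $\chi$. Put
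$$X_{i,m}:=\chi(x_i)\,x_i^m\prod_{j\ne i}\rho(x_j)\;\partial_i .$$
These vector fields agree with $x_i^m\partial_i$ on the cube, which gives (C2). Condition (C1) holds because $\chi\rho'=0$.

**Proposition II.4.** *$Z(u,v)$ is a cycle.*

**Proof.** The boundary of $Z(u,v)$ consists of three kinds of terms.

The brackets among the first $n$ factors vanish by (C1).

Next consider the brackets of the $i$-th factor with the last two factors, and fix $m_j$ for $j\neq i$. By (C2), the sum of these terms over $m_i$ is, up to sign, the exterior product of the remaining $X_{j,m_j}$ with $\pi(R_{i,q}F)$. Here $q=(t-y_i)(t-z_i)$, and $F\in A\otimes A$ does not depend on $m_i$. This vanishes by Lemma II.1.

Finally, the bracket of the last two factors is given by the map $\gamma(f\otimes g):=f\,\partial_1g-g\,\partial_1f$. We have
$$\gamma(x_1^2f\otimes g)-2\gamma(x_1f\otimes x_1g)+\gamma(f\otimes x_1^2g)=0,$$
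so that $\gamma$ vanishes on $(y_1-z_1)^2(A\otimes A)$. ∎

**Proposition II.5.** *For $u,v\in F_n$ and $X_{i,m}=x_i^m\partial_i$ we have*
$$\Theta(Z(u,v))=-2^{n+1}\,[d_vu\wedge d_vv].$$

**Proof.** The form $d\operatorname{div}X_{i,m}$ equals $2\,dx_i$ for $m=2$ and vanishes for $m=0,1$. Hence only $m=(2,\dots,2)$ contributes, and the first $n$ factors give $2^n\mu$. In the last two factors we may therefore replace $d$ by $d_v$. These factors come from
$$(y_1-z_1)^2(u\otimes v)=x_1^2u\otimes v-2\,x_1u\otimes x_1v+u\otimes x_1^2v .$$
Put $\alpha:=d_vu$ and $\beta:=d_vv$, and write a prime for $\partial_1$. Since $d_v$ is $\Bbbk(x)$-linear and commutes with $\partial_1$, their contribution is
$$(2x_1\alpha+x_1^2\alpha')\wedge\beta'-2(\alpha+x_1\alpha')\wedge(\beta+x_1\beta')+\alpha'\wedge(2x_1\beta+x_1^2\beta')=-2\,\alpha\wedge\beta .$$
∎

## III. Discontinuous cohomology classes

**Theorem III.1.** *Let $\mathfrak g$ be one of the following Lie algebras, with its usual topology:*

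*(a) the Lie algebra $W_n$ of formal vector fields;*

*(b) the holomorphic vector fields on a non-empty open subset of $\mathbb C^n$;*

*(c) $\mathcal V(M)$ or $\mathcal V_c(M)$ for a smooth $n$-manifold $M$.*

*Then $\dim H_{n+2}(\mathfrak g)=\mathfrak c$. Moreover, $H^{n+2}(\mathfrak g)$ and the cokernel of the comparison map $H^{n+2}_c(\mathfrak g)\to H^{n+2}(\mathfrak g)$ have dimension $2^{\mathfrak c}$. In case (c), the same holds in each degree $k(n+2)$, $k\in\mathbb N$.*

**Proof.** By Proposition A.1 below, there is a differentially independent family of entire power series $u_s,v_s$ with real coefficients, where $s$ runs through a set of cardinality $\mathfrak c$.

In each case we have a homomorphism $j\colon\mathfrak g\to W_n\subseteq W(K)$. In case (a) it is the identity. In case (b) we translate the open set so that it contains $0$ and take the Taylor expansion there. In case (c) we choose a chart $\mathbb R^n\subseteq M$ and take the Taylor expansion at its origin.

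In cases (a) and (b), let $Z_s:=Z(u_s,v_s)$ be the cycle obtained from Example II.3(a). In case (c), we multiply $u_s$ and $v_s$ by a function in $C_c^\infty((-1,1)^n)$ which equals $1$ near $0$, and we use Example II.3(b). The resulting cycle $Z_s$ of $\mathcal V_c(\mathbb R^n)$ extends by zero to $M$.

In all cases, $j$ maps $Z_s$ to the formal cycle $Z(u_s,v_s)$. By Propositions I.3 and II.5, the cocycle $j^*\Theta$ induces a linear map $H_{n+2}(\mathfrak g)\to E$ with
$$[Z_s]\mapsto-2^{n+1}[d_vu_s\wedge d_vv_s].$$
These elements are linearly independent by Proposition I.4. Thus $\dim H_{n+2}(\mathfrak g)\ge\mathfrak c$, and equality holds because $\mathfrak g$ has cardinality $\mathfrak c$.

The dual of a $\Bbbk$-vector space of dimension $\mathfrak c$ has dimension $2^{\mathfrak c}$. On the other hand, $\mathfrak g$ is separable, so that it has only $\mathfrak c$ continuous cochains. This proves the assertions on cohomology.

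For the last statement, choose $k$ disjoint charts in $M$. Let $\Theta^{(1)},\dots,\Theta^{(k)}$ be the corresponding cocycles and $Z_s^{(1)},\dots,Z_s^{(k)}$ the corresponding cycles. Vector fields supported in different charts commute, so that $Z_s^{(1)}\wedge\dots\wedge Z_s^{(k)}$ is a cycle. The cocycle $\Theta^{(i)}$ vanishes as soon as one of its arguments is supported in another chart. Hence the cup product of the $\Theta^{(i)}$, a cocycle with values in $E^{\otimes k}$, takes on this cycle the value
$$(-2^{n+1})^k\,[d_vu_s\wedge d_vv_s]^{\otimes k}.$$
These elements are again linearly independent, and we conclude as before. ∎

**Corollary III.2.** *(a) For $n\ge2$ we have $H^{n+2}_c(W_n)=0$, whereas $\dim H^{n+2}(W_n)=2^{\mathfrak c}$.*

*(b) The spaces $H^3(W_1)$ and $H^3(\mathcal V(\mathbb S^1))$ have dimension $2^{\mathfrak c}$.*

**Proof.** The first assertion of (a) is the vanishing theorem of [GF70a], because $n+2\le2n$. The rest follows from Theorem III.1. ∎

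**Remark III.3.** The vertical differential vanishes on all functions which are algebraic over $\Bbbk(x)$. Hence $\Theta$ vanishes on algebraic vector fields, in agreement with the finiteness theorem of [HK23].

## IV. Vanishing in low degrees

Let $\mathfrak a=\mathfrak t\rtimes\mathfrak{gl}_n$ be the Lie algebra of affine vector fields, where $\mathfrak t$ is spanned by the $\partial_j$ and $\mathfrak{gl}_n$ by the $E_{ij}:=x_i\partial_j$. The span $U$ of the $x_i$ is the standard $\mathfrak{gl}_n$-module, and the span $V$ of the $\partial_j$ is its dual. We write $\det^{-1}$ for the one-dimensional module on which $E_{ij}$ acts by $-\delta_{ij}$, and $\varepsilon$ for the augmentation of the enveloping algebra $\mathcal U(\mathfrak{gl}_n)$.

Let $\mathcal D_r$ be the Weyl algebra in the $rn$ variables $z^{(a)}_i$, $1\le a\le r$, $1\le i\le n$. We let $\mathfrak{gl}_n$ act on each $\mathcal D_r$-module by
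$$E_{ij}\mapsto\sum_az^{(a)}_i\,\partial/\partial z^{(a)}_j .$$

**Lemma IV.1.** *Let $0\le r<n$, $s\in\mathbb N$ and $F:=V^{\otimes s}\otimes\det^{-1}$. There is a central element $C\in\mathcal U(\mathfrak{gl}_n)$ with $\varepsilon(C)\ne0$ which annihilates $N\otimes F$ for every $\mathcal D_r$-module $N$.*

**Proof.** By the Harish-Chandra isomorphism (cf. [GoW09]), each symmetric polynomial in the quantities $\ell_i:=\nu_i+n-i$ is the scalar by which some central element acts on the simple module of highest weight $\nu$. Let $C$ correspond to
$$\prod_{a=1}^{s+1}\prod_{i=1}^n(\ell_i+a).$$
For the trivial module all $\ell_i$ are non-negative, so that $\varepsilon(C)\neq0$.

Consider the polynomial module $S=\operatorname{Sym}(U\otimes\Bbbk^r)$ of $\mathcal D_r$. By the Cauchy formula and $r<n$, it is a direct sum of finite-dimensional simple $\mathfrak{gl}_n$-modules whose highest weights have last coordinate $0$. The last coordinate of each weight of $F$ lies between $-s-1$ and $-1$. Therefore every highest weight $\nu$ occurring in $S\otimes F$ satisfies
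$$\ell_n=\nu_n\in\{-s-1,\dots,-1\},$$
and $C$ annihilates $S\otimes F$.

Since $S\otimes F$ is a faithful module over $\mathcal D_r\otimes\operatorname{End}(F)$, the image of $C$ in this algebra is zero. ∎

**Lemma IV.2.** *For each algebra of functions $A$ and $1\le s\le n$, we have*
$$H_\bullet\big(\mathfrak a,W(A)^{\otimes s}\big)=0.$$

**Proof.** We have $W(A)^{\otimes s}=B\otimes V^{\otimes s}$, where $B:=A^{\otimes s}$ is a module over the Weyl algebra in $s$ sets of variables $x^{(1)},\dots,x^{(s)}$. We pass to the variables
$$y:=x^{(s)},\qquad z^{(a)}:=x^{(a)}-x^{(s)}\quad(1\le a\le r:=s-1).$$
Then $\partial_j\in\mathfrak t$ acts by $\partial_{y_j}$. The element $E_{ij}$ acts by the sum of three operators: $y_i\partial_{y_j}$, its action through $\mathcal D_r$, and its action on $V^{\otimes s}$.

The homology $N:=H_\bullet(\mathfrak t,B)$ is computed by the Koszul complex $\Lambda^\bullet\mathfrak t\otimes B$ with differential $\kappa=\sum_l\iota_l\otimes\partial_{y_l}$, where $\iota_l$ is the contraction dual to $\partial_l$. As $\mathcal D_r$ commutes with $\kappa$, the space $N$ is a $\mathcal D_r$-module.

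Let $e_j$ denote exterior multiplication by $\partial_j$, and put $h:=e_j\otimes y_i$. Then
$$\kappa h+h\kappa=-e_j\iota_i\otimes1+1\otimes y_i\partial_{y_j}+\delta_{ij}.$$
Here $-e_j\iota_i$ is the adjoint action of $E_{ij}$ on $\Lambda^\bullet\mathfrak t$. Hence this action and the operator $y_i\partial_{y_j}$ together induce the scalar $-\delta_{ij}$ on $N$. We thus obtain an isomorphism of $\mathfrak{gl}_n$-modules
$$H_\bullet\big(\mathfrak t,W(A)^{\otimes s}\big)\cong N\otimes V^{\otimes s}\otimes\det{}^{-1}.$$

Since $r<n$, this module is annihilated by the element $C$ of Lemma IV.1. The endomorphism of $\mathfrak{gl}_n$-homology induced by a central element $C$ is multiplication by $\varepsilon(C)$. As $\varepsilon(C)\ne0$, the $\mathfrak{gl}_n$-homology of the module vanishes. The assertion now follows from the Hochschild–Serre spectral sequence of the ideal $\mathfrak t\subseteq\mathfrak a$. ∎

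**Theorem IV.3.** *For each algebra of functions $A$ we have $H_p(W(A))=0$ for $1\le p\le n$.*

**Proof.** Put $\mathfrak g:=W(A)$. The Lie algebra $\mathfrak a$ acts on $\mathfrak g$ by derivations, and we first observe that it acts trivially on $H_\bullet(\mathfrak g)$. If $A$ contains the polynomials, the derivations are inner. In the compactly supported case, the action of $X\in\mathfrak a$ on a given chain agrees with that of $\chi X\in\mathfrak g$, where $\chi\in A$ equals $1$ near the supports of the vector fields in the chain.

Consider the double complex $\Lambda^i\mathfrak a\otimes\Lambda^s\mathfrak g$ with $i\ge0$ and $s\ge1$. The module $\Lambda^s\mathfrak g$ is a direct summand of $\mathfrak g^{\otimes s}$. By Lemma IV.2, the total homology therefore vanishes in all degrees $\le n$.

Suppose that $p\ge1$ is minimal with $H_p(\mathfrak g)\neq0$. The second spectral sequence of the double complex identifies its total homology in degree $p$ with
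$$H_0(\mathfrak a,H_p(\mathfrak g))=H_p(\mathfrak g)\neq0.$$
Hence $p>n$. ∎

To pass to manifolds, we use a covering by open sets with the property that each finite subset lies in one of them, as in [BS77].

**Theorem IV.4.** *For each smooth $n$-manifold $M$ we have $H_p(\mathcal V_c(M))=0$ for $1\le p\le n$.*

**Proof.** Let $\mathcal O$ be the set of open subsets of $M$ which are diffeomorphic to open subsets of $\mathbb R^n$. It is closed under finite intersections, and each finite subset of $M$ is contained in one of its members. Consider the Čech double complex
$$\mathcal C_{q,s}:=\bigoplus_{(O_0,\dots,O_q)\in\mathcal O^{q+1}}\Lambda^s\mathcal V_c(O_0\cap\dots\cap O_q),\qquad q\ge0,\ s\ge1 .$$
By Theorem IV.3, its total homology vanishes in degrees $\le n$. It remains to show that, for each fixed $s$, the complex $\mathcal C_{\bullet,s}$ is a resolution of $\Lambda^s\mathcal V_c(M)$.

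Since $\Lambda^s$ is a natural direct summand of the $s$-th tensor power, it suffices to prove this for tensor powers. A given element $\xi$ of the augmented Čech complex involves only vector fields supported in some compact set $L$. The sets $O^s$, $O\in\mathcal O$, cover $L^s$. By the Lebesgue number lemma, there are $\varphi_1,\dots,\varphi_m\in C_c^\infty(M)$ with sum $1$ on $L$ and with the following property: for each $a=(a_1,\dots,a_s)$, the supports of $\varphi_{a_1},\dots,\varphi_{a_s}$ lie in a common set $O_a\in\mathcal O$.

For a tensor $\xi$ in the summand $(O_0,\dots,O_q)$, we place $(\varphi_{a_1}\otimes\dots\otimes\varphi_{a_s})\,\xi$ in the summand $(O_a,O_0,\dots,O_q)$ and sum over all $a$. This defines a contracting homotopy on the subcomplex of tensors supported in $L$. Hence the augmented complex is exact. ∎

In one variable we can also treat the degree $n+1$. The following statement belongs to the results on central extensions in [Sk04]. We include a short proof based on Lemma II.1.

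**Proposition IV.5.** *$H^2(W_1)=0$. Hence $3$ is the least degree in which the comparison map for $W_1$ is not an isomorphism.*

**Proof.** We identify $W_1$ with $F_1$, so that $[u,v]=uv'-u'v$. A $2$-cocycle $c$ satisfies
$$c([w,u],v)+c(u,[w,v])=c(w,[u,v]).\tag{4.1}$$
Differentiation is surjective with kernel $\Bbbk$, so that $b(v'):=c(1,v)$ defines a linear functional on $F_1$. Subtracting the coboundary $b([\cdot,\cdot])$, we may assume that $c(1,\cdot)=0$.

For $w=1$, (4.1) now gives $c(x^m,v')=-m\,c(x^{m-1},v)$. By induction, $c(w,\cdot)=0$ for all polynomials $w$. By (4.1) again, the linear form $c$ on $F_1\otimes F_1$ vanishes on the image of each operator $L_{1,a}$, and hence on the image of each $R_{1,q}$.

Lemma II.1 yields
$$R_{1,(t-y)^2(t-z)}=-2(z-y)^2,\qquad R_{1,\,t-y}=(z-y)\partial_z-3 .$$
The first formula shows that $c$ vanishes on multiples of $(z-y)^2$. The second operator maps $(z-y)G$ to $(z-y)^2\partial_zG-2(z-y)G$, so that $c$ vanishes on multiples of $z-y$. Applying the second operator to an arbitrary element, we get $c=0$.

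The last assertion follows from Theorem IV.3, Corollary III.2 and the vanishing of $H^p_c(W_1)$ for $p=1,2$. ∎

**Problem 1.** Let $n\ge2$. Is $H^{n+1}(W_n)=0$? Is every $(n+1)$-cocycle on the Lie algebra of vector fields of a compact $n$-manifold cohomologous to a continuous one?

## Appendix A. Differentially independent power series

**Proposition A.1.** *There is a differentially independent family of cardinality $\mathfrak c$ in $F_n$ which consists of entire power series with real coefficients.*

**Proof.** The field $\mathbb R$ has transcendence degree $\mathfrak c$ over $\mathbb Q$. Hence we find $\mathfrak c$ series $w_j=\sum_\alpha a_{j,\alpha}x^\alpha$ whose coefficients are real and, taken all together, algebraically independent over $\mathbb Q$. Multiplying the coefficients by non-zero rational numbers, we may assume that $|a_{j,\alpha}|\le1/\alpha!$. Then each $w_j$ is entire.

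Suppose that $G\big(x,(\partial^\alpha w_j)\big)=0$, where $G$ is a polynomial over $\Bbbk$ involving the series $w_1,\dots,w_m$. We have to show that $G=0$.

Let $k_0$ be the field generated by the coefficients of $G$. List the coefficients of $w_1,\dots,w_m$ as $b_1,b_2,\dots$ in the order of increasing degree. The transcendence degree of $k_0(b_1,\dots,b_l)$ over $\mathbb Q(b_1,\dots,b_l)$ is finite and non-increasing in $l$, so it is eventually constant. Hence there is an $N$ with the following property: the coefficients of degree $\ge N$ are algebraically independent over the field $k_1$ generated by $k_0$ and the coefficients of degree $<N$.

Each Taylor coefficient of $G\big(x,(\partial^\alpha w_j)\big)$ is a polynomial over $k_1$ in the coefficients of degree $\ge N$. These polynomials must therefore vanish identically. Consequently the relation remains true if we replace each $w_j$ by $w_j^{<N}+x_1^Np_j$, where $w_j^{<N}$ is the part of degree $<N$ and $p_j$ is an arbitrary polynomial.

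At a point of $\Bbbk^n$ with $x_1\ne0$, the polynomials $w_j^{<N}+x_1^Np_j$ realize arbitrary finite jets. Thus $G$ vanishes wherever $x_1\neq0$, so that $G=0$. ∎
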